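# Calibrations determine the Mumford–Shah minimum up to a dimensional constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The calibration theorem of Alberti, Bouchitté and Dal Maso bounds the minimum of the Mumford–Shah functional from below by the flux of any admissible vector field. Carioni and Patrini recently showed that the best such bound can be strictly smaller than the minimum. We prove that the converse of the calibration theorem holds up to a constant factor. For Dirichlet problems the factor depends only on the dimension. For absolute minimizers it depends only on the domain, and we show that it cannot be chosen independently of the domain. The main tool is a rounding theorem for the convex lifting of the functional.

## 1. Introduction

### The calibration theorem

Let $\Omega\subset\mathbb R^n$ be a bounded open set with Lipschitz boundary. Let $\alpha>0$, $\beta\ge0$, and let $g$ be a bounded Borel function. For $u\in SBV(\Omega)$ put
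$$E(u;A)=\int_A|\nabla u|^2dx+\alpha\mathcal H^{n-1}(S_u\cap A),\qquad F(u)=E(u;\Omega)+\beta\int_\Omega(u-g)^2dx .$$
Let $1_u(x,t)$ be the characteristic function of $\{t\le u(x)\}$. The flux of a field $\phi=(\phi^x,\phi^t)$ through the complete graph of $u$ is
$$\Phi(\phi,u)=\int_{\Omega\times\mathbb R}\phi\cdot D1_u=\int_\Omega\big[\phi^x(x,u)\cdot\nabla u-\phi^t(x,u)\big]dx+\int_{S_u}\Big[\int_{u^-}^{u^+}\phi^x\,dt\Big]\cdot\nu_u\,d\mathcal H^{n-1}.\tag{1}$$

We call $\phi$ *admissible* if it is approximately regular on $\overline\Omega\times\mathbb R$ in the sense of [1, Definition 2.1], is divergence-free, and satisfies:

- **(a)** $\phi^t\ge\frac14|\phi^x|^2-\beta(t-g)^2$ for a.e. $x$ and all $t$;
- **(b)** $\big|\int_{t_1}^{t_2}\phi^x\,dt\big|\le\alpha$ for $\mathcal H^{n-1}$-a.e. $x$ and all $t_1,t_2$.

Alberti, Bouchitté and Dal Maso proved the following for admissible $\phi$ [1, Lemmas 2.12 and 3.2, Theorem 3.4]. One has $\Phi(\phi,u)\le F(u)$. The flux depends only on the trace of $u$, and it is independent of $u$ if $\phi^x\cdot\nu_{\partial\Omega}=0$. Hence a *calibration* for $u$, that is, an admissible field with $\Phi(\phi,u)=F(u)$, proves that $u$ is a minimizer.

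With suprema taken over admissible fields, set
$$\mathrm{Min}(u_0)=\inf\{F(u):u=u_0\text{ on }\partial\Omega\},\qquad \mathrm{Cal}(u_0)=\sup\Phi(\phi,u_0),$$
$$\mathrm{Min}_{\rm abs}=\inf F,\qquad \mathrm{Cal}_{\rm abs}=\sup\{\Phi(\phi,0):\phi^x\cdot\nu_{\partial\Omega}=0\}.$$
The calibration theorem says that $\mathrm{Cal}\le\mathrm{Min}$ in both problems. The question of a converse is raised in the introduction of [1].

### Previous results

- For $n=1$ the associated convex relaxation is exact (Chambolle [6]; see also Carioni [4]). Bouchitté and Fragalà [3] proved exact duality in all dimensions for scalar nonconvex problems without jumps.
- Calibrations have been constructed for particular minimizers, locally or for large $\beta$, by Dal Maso, Mora and Morini [8, 14, 15, 16].
- For $n=2$ the exact converse is false. Carioni and Patrini [5] proved that the relaxation has a positive gap for the crack-tip on an annulus. They obtain a very small explicit lower bound for the gap, and no upper bound.
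- For partitions with finitely many labels, Lellmann, Lenzen and Schnörr [13], following Kleinberg and Tardos [12], bound the ratio by $2\max d/\min d$, where $d$ is the interface cost. For truncated quadratic costs on graphs, the bound of Chekuri, Khanna, Naor and Zosin [7] grows with the truncation level. Neither bound survives the passage to the Mumford–Shah functional.

To my knowledge, no general inequality $\mathrm{Min}\le C\,\mathrm{Cal}$ was known for $n\ge2$, even on a disc.

### New results

**Theorem 1 (Dirichlet problems).** *There is a constant $C_n$, depending only on $n$, such that for all $\Omega,\alpha,\beta,g$ and all $u_0\in SBV(\Omega)$ with $F(u_0)<\infty$,*
$$\mathrm{Cal}(u_0)\le\mathrm{Min}(u_0)\le C_n\,\mathrm{Cal}(u_0).$$

By [5], one cannot take $C_2=1$.

Since $C_n$ does not depend on the domain, the calibration criterion becomes necessary and sufficient for quasi-minimality. Namely, for $u$ of finite energy the following are equivalent:

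- there is $Q$ such that $F(u)\le Q\,\mathrm{Min}(u)$ on every Lipschitz subdomain;
- there is $Q'$ such that every Lipschitz subdomain carries an admissible field with $F(u)\le Q'\,\Phi(\phi,u)$.

**Theorem 2 (absolute minimizers).**

(i) *There is a constant $C(\Omega)$, independent of $\alpha,\beta,g$, such that $\mathrm{Cal}_{\rm abs}\le\mathrm{Min}_{\rm abs}\le C(\Omega)\,\mathrm{Cal}_{\rm abs}$.*

(ii) *For every $n\ge2$ and every $Q>0$ there are a connected Lipschitz domain, constants $\alpha,\beta>0$ and a Lipschitz datum $g$ with values in $[0,1]$ such that $\mathrm{Min}_{\rm abs}>Q\,\mathrm{Cal}_{\rm abs}$.*

The upper bounds come from a rounding theorem. Let $O\subset\mathbb R^n$ be bounded and open. A *relaxed function* on $O$ is a Borel function $v:O\times\mathbb R\to[0,1]$, nonincreasing in $t$, such that for some $M$ we have $v=1$ for $t<-M$ and $v=0$ for $t>M$. Let $\mathcal A$ be the convex class of fields $\psi$ with
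$$\psi^t\ge\tfrac14|\psi^x|^2\ \text{ everywhere},\qquad\int_{\mathbb R}|\psi^x(x,t)|\,dt\le\alpha\ \text{ for all }x.$$
Put
$$G(v;O)=\sup\Big\{-\int v\operatorname{div}\psi\ :\ \psi\in\mathcal A\cap C_c^\infty(O\times\mathbb R)\Big\}.$$
The second constraint is stronger than (b). So $G$ is at most the convex lifting of $E$ introduced in [1] and used numerically in [17], and the next theorem applies to that lifting as well.

**Theorem 3 (rounding).** *Let $v$ be a relaxed function with $G(v;O)<\infty$, and let $0<\delta\le\frac14$. In each of the two cases below there is a bounded $u\in SBV(O)$ such that*
$$|v-1_u|\le\tfrac12+\delta\ \text{ a.e. in }O\times\mathbb R,\qquad E(u;O)\le C\delta^{-2}G(v;O).$$

(i) *$v\in\{0,1\}$ a.e. outside $Z\times\mathbb R$ for some compact $Z\subset O$. Here $C=C(n)$.*

(ii) *$O$ has Lipschitz boundary. Here $C=C(O)$.*

### Method

The lifted energy controls $v$ through a diffuse jump density $j\in L^1$ and a gradient density $w\in L^2$. The main step, Proposition 6, replaces $j$ by an actual cut of area at most $C\int j$. Any path avoiding the cut can be rerouted so that it collects little $j$ and a controlled amount of $w$. A Lipschitz-extension formula then produces $u$.

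The repeated slicing by distance functions in Section 2 is an idea of Klein, Plotkin and Rao [11]. Dvořák and Norin [9] combined hierarchies of cubes with a packing bound for fat sets in a related problem. The majorant in Section 3 is Rubio de Francia's [18]. Section 6 uses the averaging over vertical translates from [5].

## 2. A decomposition lemma for finite graphs

Let $(V,\mathcal E)$ be a finite graph with edge lengths $\ell_e>0$, and write $\ell(\gamma)$ for the length of a path. Let $d$ be a metric on $V$ with $d(x,y)\le\ell_e$ for each edge $e=xy$.

We say that $(d,\ell)$ is *$B$-decomposable* if for every $\lambda>0$ there is a random partition $\mathcal P_\lambda$ of $V$ into cells of $d$-diameter at most $\lambda$ that separates the ends of each edge $e$ with probability at most $B\ell_e/\lambda$.

Given $\Lambda:V\to(0,\infty)$, call $x$ *$\lambda$-large* if $\Lambda(x)\ge\lambda$. Write $\Lambda(x,y)=\min\{\Lambda(x),\Lambda(y)\}$.

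**Lemma 4.** *Let $(d,\ell)$ be $B$-decomposable. Let $(D_\lambda)_{\lambda>0}$ be metrics on $V$, possibly taking the value $\infty$, that are nonincreasing in $\lambda$. Suppose that numbers $h_e\ge0$, $L\geq 0$ and an integer $N\ge1$ satisfy, for all $\lambda>0$:*

- **(H1)** *for each edge $e=xy$, we have $\ell_e\le h_e\Lambda(x,y)$ and $D_\lambda(x,y)\le h_e+\ell_e/\lambda$;*
- **(H2)** *among any $N+1$ $\lambda$-large vertices with mutual $d$-distances at most $4\lambda$, two are at $D_\lambda$-distance at most $L$.*

*Then there is a random set $K\subset\mathcal E$ with $\mathbb P(e\in K)\le2(B+N)h_e$ such that the ends $x,y$ of every nontrivial path $\gamma$ in $\mathcal E\setminus K$ satisfy*
$$D_{\ell(\gamma)}(x,y)\le N(3L+6).$$

Note that (H2) holds trivially for a list with a repeated vertex.

*Proof.* **Construction.** Draw the partitions $\mathcal P_\mu$ for all dyadic $\mu\in2^{\mathbb Z}$. Call a pair of vertices $\{x,y\}$ *blocked* if it is separated by $\mathcal P_\mu$ for some dyadic $\mu>\Lambda(x,y)$.

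Give each pair the length $\omega(x,y)=D_{\Lambda(x,y)}(x,y)$. Let $H$ be the graph on $V$ whose edges are all unblocked pairs of finite length, whether or not they belong to $\mathcal E$. By (H1), an edge $e\in\mathcal E$ has $\omega(e)\le2h_e$. Summing a geometric series shows that it is blocked with probability at most $2Bh_e$.

The following observation holds for dyadic $\lambda$, because each step of the path in question has $\Lambda(\cdot,\cdot)<\lambda$.

> $(*)$ Suppose that a path in $H$ from $x$ to $p$ has no $\lambda$-large vertex, except possibly $p$. Then $x$ and $p$ lie in the same cell of $\mathcal P_\mu$ for all dyadic $\mu\ge\lambda$, and $D_\lambda(x,p)$ is at most the $\omega$-length of the path.

We define successively finer partitions $\mathcal Q_0,\dots,\mathcal Q_N$, whose cells $S$ induce connected subgraphs $H[S]$. The cells of $\mathcal Q_0$ are the components of $H$.

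Given $\mathcal Q_{i-1}$, with $1\le i\le N+1$, choose in each cell $S$ a root maximizing $\Lambda$. Let $f_i$ be the $\omega$-distance to the root in $H[S]$. If $i\le N$, draw an independent uniform $\theta_i\in[0,1]$. Obtain $\mathcal Q_i$ by splitting each $S$ according to the value of $\lfloor f_i+\theta_i\rfloor$, and then into connected components.

Let $K$ consist of the edges of $\mathcal E$ separated by $\mathcal Q_N$, together with all edges with $h_e>1$. An unblocked edge is first separated in round $i$ with probability at most $\omega(e)\le2h_e$. This gives the bound on $\mathbb P(e\in K)$, which is trivial when $h_e>1$.

**Claim.** *Let $\lambda$ be dyadic, and suppose that the $\mathcal Q_N$-cell of $x$ contains a $\lambda$-large vertex. Then there is a $\lambda$-large vertex $p$ with $d(x,p)\le\lambda$ and $D_\lambda(x,p)\le L+1$.*

Let $S_i$ be the $\mathcal Q_i$-cell of $x$. The roots of all the $S_i$ are $\lambda$-large. For $1\le i\le N+1$, let $p_i$ be the first $\lambda$-large vertex on a shortest path in $H[S_{i-1}]$ from $x$ to the root. By $(*)$, all the $p_i$ lie in the $\mathcal P_\mu$-cell of $x$ for every dyadic $\mu\ge\lambda$, and
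$$D_\lambda(x,p_i)\le f_i(x)-f_i(p_i).$$
By (H2), there are $i<k$ with $D_\lambda(p_i,p_k)\le L$. Either $p_i=p_k$, or this pair is unblocked and has $\omega$-length at most $L$. Both vertices lie in $S_{i-1}$, so $f_i(p_k)\le f_i(p_i)+L$. Also $p_k\in S_{k-1}\subset S_i$, so $f_i(x)\le f_i(p_k)+1$. Thus $p=p_i$ proves the claim.

**Conclusion.** A path $\gamma$ in $\mathcal E\setminus K$ lies in a single cell $S$ of $\mathcal Q_N$. Let $\lambda$ be the largest dyadic number not exceeding $\min\{\ell(\gamma),\max_S\Lambda\}$.

Then $\gamma$ has $d$-diameter at most $2\lambda$, and its edges have $\ell_e\le2\lambda$. This is clear if $2\lambda>\ell(\gamma)$. Otherwise $2\lambda>\max_S\Lambda$. In that case $S$ lies in one cell of $\mathcal P_{2\lambda}$ by $(*)$, and $\ell_e\le2\lambda$ by (H1), since $h_e\le1$.

By (H1), consecutive vertices of $\gamma$ are therefore at $D_\lambda$-distance at most $3$. By the claim and (H2), among any $N+1$ vertices of $\gamma$ two are at $D_\lambda$-distance at most $3L+2$.

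Suppose that $D_\lambda(x,y)>N(3L+6)$. For $0\le i\le N$, let $z_i$ be the first vertex of $\gamma$ with $D_\lambda(x,z_i)\ge i(3L+6)$. These $N+1$ vertices have mutual distances at least $3L+3$, a contradiction. Finally $D_{\ell(\gamma)}\le D_\lambda$, since $\lambda\le\ell(\gamma)$. ∎

## 3. Replacing a diffuse cost by a cut

For a continuous function $h\ge0$ and a Lipschitz curve $\gamma$, write $h(\gamma)=\int_\gamma h\,ds$. The measure $d\xi$ on the unit sphere is normalized to have mass one.

Let $\mathcal M$ be the centred Hardy–Littlewood maximal operator and let $A=2\|\mathcal M\|_{L^2\to L^2}$. Given $0\le w\in C_c(\mathbb R^n)$ and $\varepsilon>0$, set
$$\rho=\varepsilon+\sum_{k\ge0}A^{-k}\mathcal M^kw .$$
The operator $\mathcal M$ increases neither the supremum nor the modulus of continuity. Hence $\rho$ is bounded and continuous, and
$$\rho\ge w+\varepsilon,\qquad\mathcal M\rho\le A\rho,\qquad\|\rho-\varepsilon\|_2\le2\|w\|_2.\tag{2}$$
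Let $d_\rho(x,y)$ be the infimum of $\rho(\gamma)$ over polygonal curves from $x$ to $y$. Put
$$R(x,r)=\int_{S^{n-1}}\int_0^r\rho(x+s\xi)\,ds\,d\xi .$$

**Lemma 5.** *There is $A_1=A_1(n)$ such that*
$$R(x,r)\le A_1d_\rho(x,y)\quad\text{whenever }|x-y|\ge r,\tag{3}$$
$$d_\rho(x,y)\le A_1|x-y|\,(\rho(x)+\rho(y)).\tag{4}$$

*Proof.* Let $\sigma(s)$ and $m(s)$ be the means of $\rho$ over $\partial B(x,s)$ and $B(x,s)$. If $|z-x|\le s$, then $B(x,2s)\subset B(z,3s)$. So (2) gives
$$\frac n{2^ns}\int_s^{2s}\sigma(\tau)\,d\tau\le m(2s)\le(3/2)^nA\min_{\overline B(x,s)}\rho .$$
Integrating over $0<s<r$ and using Fubini's theorem, we get
$$R(x,r)\le C(n)\int_0^r\min_{\overline B(x,s)}\rho\ ds.$$
A unit-speed curve starting at $x$ lies in $\overline B(x,s)$ at time $s$. This proves (3).

We also obtain $R(x,r)\le C(n)r\rho(x)$. Take $r=|x-y|$ and average the inequality $d_\rho(x,y)\le d_\rho(x,z)+d_\rho(y,z)$ over $z\in B(x,r)\subset B(y,2r)$. Using straight segments, we find $d_\rho(x,y)\le R(x,r)+2^nR(y,2r)$. This proves (4). ∎

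Let $X\subset\mathbb R^n$ be compact and let $0<\theta\le\frac12$. Put
$$X'=\{x:\operatorname{dist}(x,X)\le\theta\operatorname{diam}X\}.$$
Let $(V_\eta,\mathcal E_\eta)$ be the graph of those vertices and edges of the lattice $\eta\mathbb Z^n$ that are contained in $X$. Give its edges the lengths $\ell_e=\eta\max_e\rho$.

**Proposition 6.** *There is $C=C(n,\theta)$ with the following property. Let $j,w\in C_c(\mathbb R^n)$ be nonnegative and let $\varepsilon>0$. For all sufficiently small $\eta$ there is $K\subset\mathcal E_\eta$ with*
$$\eta^{n-1}\#K\le C\Big(\int j\,dx+\varepsilon\Big)$$
*such that the ends of every path $\gamma$ in $\mathcal E_\eta\setminus K$ are joined by a polygonal curve $\gamma'\subset X'$ with*
$$j(\gamma')\le1,\qquad w(\gamma')\le C\ell(\gamma).$$

*Proof.* We apply Lemma 4 twice.

**Step 1: $(d_\rho,\ell)$ is $B$-decomposable with $B=B(n)$.** The Euclidean metric, with all edge lengths equal to $\eta$, is $\sqrt n$-decomposable: use a randomly translated grid of side $\lambda/\sqrt n$. Given $\mu>0$, apply Lemma 4 to this Euclidean structure with
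$$D_\lambda=d_\rho/\mu\ \text{ for all }\lambda,\qquad\Lambda=\mu/\rho,\qquad h_e=\mu^{-1}\eta\max_e\rho .$$
Condition (H1) is immediate. By (4), condition (H2) holds with $N=1$ and $L=8A_1$.

The components left after removing the resulting edge set have $d_\rho$-diameter at most $(24A_1+6)\mu$. They separate the ends of $e$ with probability at most $2(\sqrt n+1)\ell_e/\mu$. Since $\mu$ is arbitrary, this proves Step 1.

**Step 2: a visibility estimate.** Define
$$\tau(x,\xi)=\sup\Big\{s\ge0:\int_0^sj(x+r\xi)\,dr<1\Big\},\qquad T(x,\xi)=\int_0^{\tau(x,\xi)}\rho(x+s\xi)\,ds .$$
The function $T$ is lower semicontinuous and bounded away from zero, and $T=\infty$ where $\tau=\infty$. Hence
$$\kappa_0(x)=\int_{S^{n-1}}\frac{d\xi}{T(x,\xi)+T(x,-\xi)}$$
is bounded and upper semicontinuous. We claim that
$$\int\rho\,\kappa_0\,dx\le\int j\,dx.\tag{5}$$

Fix $\xi$ and a line with direction $\xi$, and let $J$ be the integral of $j$ over this line. For each integer $1\le i\le J$, let $s_i$ be the first point of the line at which the primitive of $j$, taken from $-\infty$, equals $i$.

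Before the first of these points and after the last, $T(x,\xi)+T(x,-\xi)=\infty$. The same holds on the whole line if $J<1$. For $x\in(s_i,s_{i+1})$ the sum is at least $\int_{s_i}^{s_{i+1}}\rho$. Therefore the integral of $\rho/(T(\cdot,\xi)+T(\cdot,-\xi))$ over the line is at most $J$. Integrating over parallel lines and then over $\xi$ gives (5).

By upper semicontinuity and (5), there is a continuous $\kappa>0$ with $\kappa\ge\kappa_0$ and $\int_X\rho\kappa\le\int j+\varepsilon$. Put
$$\Lambda=\frac1{128A_1\kappa}.$$
By Markov's inequality, $T(x,\xi)+T(x,-\xi)\ge1/(2\kappa(x))$ for at least half of the directions. Thus, for every $x$,
$$T(x,\xi)\ge32A_1\Lambda(x)\quad\text{on a set of directions of measure at least }\tfrac14.\tag{6}$$

**Step 3: the cut.** Let $D_\lambda(x,y)$ be the infimum of $j(\gamma')+\rho(\gamma')/\lambda$ over polygonal curves $\gamma'\subset X'$ from $x$ to $y$. For $e=xy$ put
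$$h_e=\eta\max_ej+\ell_e/\Lambda(x,y).$$
Then (H1) holds for $(d_\rho,\ell)$.

We check (H2) with $N=\lceil8(2/\theta)^n\rceil$ and $L=2+64A_1$. Take $N+1$ distinct $\lambda$-large vertices with mutual $d_\rho$-distances at most $4\lambda$, and let $r$ be the Euclidean diameter of this set. Each of these vertices $x$ is at distance at least $r/2\geq\theta r$ from another one. So (3) gives $R(x,\theta r)\le4A_1\lambda$.

Hence the segment $[x,x+\theta r\xi]$ has $\rho$-length at most $32A_1\lambda$, except for a set of directions of measure at most $\frac18$. By (6), for a set of directions of measure at least $\frac18$ it has both this property and $j$-length at most $1$.

These segments lie in $X'$ and fill a set of volume at least $\frac18|B(0,\theta r)|$. All $N+1$ such sets lie in one ball of radius $2r$, so two of them meet. The two corresponding vertices are at $D_\lambda$-distance at most $L$. This proves (H2).

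By continuity of $j$, $\rho$ and $\kappa$,
$$\limsup_{\eta\to0}\ \eta^{n-1}\sum_eh_e\le n\int_X(j+128A_1\rho\kappa)\,dx\le C\Big(\int j\,dx+\varepsilon\Big).$$
So some realization of the set $K$ in Lemma 4 has the required size. The lemma then provides curves $\gamma'$ with $j(\gamma')+\rho(\gamma')/\ell(\gamma)\le C_0$, where $C_0=C_0(n,\theta)$. Apply this with $C_0j$ in place of $j$, and use $w\le\rho$. ∎

## 4. Proof of the rounding theorem

### Two densities

Write $G=G(v;O)$. For $\varepsilon<1$, let $v_\varepsilon=v*\varphi_\varepsilon$, where $\varphi_\varepsilon$ is a standard even mollifier in $(x,t)$ supported in the ball of radius $\varepsilon$. We consider $v_\varepsilon$ for $x$ in $O_\varepsilon=\{x\in O:\operatorname{dist}(x,\partial O)>2\varepsilon\}$.

**Lemma 7.** *There are continuous functions $w_\varepsilon\ge0$ and $j_\varepsilon=w_\varepsilon^2/\alpha$ on $O_\varepsilon$ such that*
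$$\int_{\mathbb R}\big(|\nabla_xv_\varepsilon(x,t)|-j_\varepsilon(x)\big)_+dt=w_\varepsilon(x),\qquad\int_{O_\varepsilon}w_\varepsilon^2\,dx\le\tfrac43G .$$

*Proof.* The function $s\mapsto s-\int(|\nabla_xv_\varepsilon|-s^2/\alpha)_+dt$ on $[0,\infty)$ is nonpositive at $0$ and increases with slope at least $1$. Its unique zero $w=w_\varepsilon(x)$ is bounded and continuous in $x$. Write $j=w^2/\alpha$.

Where $w(x)>0$, put
$$I_x=\{t:|\nabla_xv_\varepsilon(x,t)|>j(x)\},\qquad\vartheta(x)=\min\Big\{1,\frac\alpha{w|I_x|}\Big\}.$$
Define
$$\psi(x,t)=\Big(\vartheta w\frac{\nabla_xv_\varepsilon}{|\nabla_xv_\varepsilon|},\ \frac{w^2}4\Big)\quad\text{if }x\in O_\varepsilon,\ w(x)>0,\ t\in I_x,$$
and $\psi=0$ elsewhere. Then $\psi\in\mathcal A$. By convexity, $\psi*\varphi_\varepsilon\in\mathcal A\cap C_c^\infty(O\times\mathbb R)$.

We have $\vartheta\int_{I_x}|\nabla_xv_\varepsilon|\,dt=\vartheta(w+j|I_x|)\ge w$, and $\int|\partial_tv_\varepsilon|\,dt=1$. Therefore
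$$\tfrac34\int_{O_\varepsilon}w^2\le\int\psi\cdot\nabla v_\varepsilon=-\int v\operatorname{div}(\psi*\varphi_\varepsilon)\le G.\qquad∎$$

We use this through the following remark. Suppose that $f$ is $C^1$ and that $\int(|\nabla_xf|-j)_+dt\le w$ at each point of a Lipschitz curve $\gamma$ from $x$ to $y$. Integration along $\gamma$ gives
$$\int_{\mathbb R}\big(|f(x,t)-f(y,t)|-j(\gamma)\big)_+dt\le w(\gamma).\tag{7}$$

### Collars

We also use the standard collar of a bounded Lipschitz open set $O$. Gluing the local graph directions by a partition of unity gives a smooth, compactly supported, outward transversal vector field. Let $\Theta_s$ be its flow. For some $s_0>0$, the map $(y,s)\mapsto\Theta_s(y)$ is bi-Lipschitz from $\partial O\times(-s_0,s_0)$ onto a neighbourhood of $\partial O$, with $s<0$ corresponding to $O$.

Write $O^s=\Theta_s(O)$. The *fold* $\pi:O^{s_0}\to\overline O$ is the identity on $\overline O$, and maps $\Theta_s(y)$ to $\Theta_{-s}(y)$ for $y\in\partial O$ and $s>0$.

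### Proof of Theorem 3

**Step 1: approximation.** In each case we choose a compact set $X$, a number $\theta$, a set $Y\supset X$, a continuous approximation $f$ of $v$, and nonnegative $j,w\in C_c(\mathbb R^n)$. They will satisfy
$$\alpha\int j+\int w^2\le CG+o(1)\quad\text{as }\varepsilon\to0.\tag{8}$$
For $x\in X$, define $a(x)<b(x)$ in $[-M-1,M+1]$ by
$$a(x)=\min\{t:f(x,t)\le\tfrac12+\delta\},\qquad b(x)=\max\{t:f(x,t)\ge\tfrac12-\delta\}.$$
We shall check that every polygonal curve $\gamma\subset X'$ from $x\in X$ to $y\in X$ with $j(\gamma)\le\delta/2$ satisfies
$$\begin{cases}a(x)-b(y)\le4w(\gamma)/\delta&\text{if }\gamma\subset Y,\\ b(y)-a(y)\le4w(\gamma)/\delta&\text{if }\gamma\not\subset Y.\end{cases}\tag{9}$$
The first line follows once (7) holds for $f$ along curves in $Y$, because $f(x,t)-f(y,t)>2\delta$ for $b(y)<t<a(x)$.

*Case (i).* Fix an open set $U$ with $Z\subset U\Subset O$, and $\zeta\in C_c^\infty(O;[0,1])$ equal to $1$ on $\overline U$. Take $\varepsilon$ so small that $\operatorname{supp}\zeta\subset O_\varepsilon$. Choose $\chi\in C_c(O_\varepsilon;[0,1])$ equal to $1$ on $\operatorname{supp}\zeta$. Set $X=\overline U$, $\theta=\frac12$, $Y=\{\zeta>0\}$, $f=v_\varepsilon$, and
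$$j=\chi j_\varepsilon,\qquad w=\chi w_\varepsilon+|\nabla\zeta|\int_{\mathbb R}f(1-f)\,dt .$$
The last term tends to $0$ in $L^2$, because $v(1-v)=0$ a.e. where $\nabla\zeta\ne0$. So (8) holds with an absolute constant. By Lemma 7, (7) holds for $f$ along curves in $Y$.

Let $f^*=\zeta f(1-f)$, extended by zero. On $\operatorname{supp}\zeta$ we have $|\nabla_xf^*|\le|\nabla_xf|+|\nabla\zeta|f(1-f)$. Hence (7) holds for $f^*$ along every curve in $\mathbb R^n$.

If $\gamma\not\subset Y$, then $\gamma$ contains a point $z$ with $f^*(z,\cdot)=0$. On the other hand $f^*(y,t)\ge\frac14-\delta^2\ge\frac3{16}$ for $a(y)\le t\le b(y)$, and $j(\gamma)\le\frac18$. Applying (7) between $z$ and $y$ gives $b(y)-a(y)\le16w(\gamma)$. This proves (9).

*Case (ii).* Set $X=\overline O$. Choose $\theta=\theta(O)$ with $X'\subset O^{s_0}$, and put $Y=X'$.

For $0<s<s_0$, the map $\pi_s=\Theta_{-s}\circ\pi$ takes values in a compact subset of $O$, hence in $O_\varepsilon$ for small $\varepsilon$. There is $C_1=C_1(O)$ such that $\pi_s$ is $C_1$-Lipschitz and $\int_{O^{s_0}}h\circ\pi_s\le C_1\int_Oh$ for all $h\ge0$. With $\chi\in C_c(O^{s_0};[0,1])$ equal to $1$ on $X'$, set
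$$f(x,t)=v_\varepsilon(\pi_sx,t),\qquad j=C_1\chi\,j_\varepsilon\circ\pi_s,\qquad w=C_1\chi\,w_\varepsilon\circ\pi_s .$$
Then (8) holds with $C=C(O)$. Inequality (7) for $v_\varepsilon$ along $\pi_s\circ\gamma$ implies (7) for $f$ along $\gamma\subset X'$. The second line of (9) is vacuous.

**Step 2: a function on the lattice.** Apply Proposition 6 to the pair $(4j/\delta,w)$, with $\eta$ also so small that $j(e)\le\delta/4$ for every edge. We obtain $K$ with
$$\eta^{n-1}\#K\le C\Big(\delta^{-1}\int j+\varepsilon\Big).\tag{10}$$

Let $x_0,\dots,x_m$ be a path in $\mathcal E_\eta\setminus K$. Let $\lambda(i,k)$ be $C_2/\delta$ times the $\ell$-length of its part from $x_i$ to $x_k$. If $C_2=C_2(n,\theta)$ is large enough, then for all $i<k$ at least one of the following holds:
$$\text{(A)}\quad a(x_i)-b(x_k)\le\lambda(i,k),\qquad\qquad\text{(B)}\quad b(x_{k-1})-a(x_{k-1})\le\lambda(i,k).$$
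Indeed, let $\gamma'$ be the curve from $x_i$ to $x_k$ given by Proposition 6, so that $j(\gamma')\le\delta/4$. If $\gamma'\subset Y$, then (9) gives (A). Otherwise append the edge from $x_k$ to $x_{k-1}$, and (9) gives (B). Moreover (A) always holds for $k=i+1$, by (9) applied to the edge itself.

We now show by downward induction on $i<m$ that
$$a(x_i)-b(x_m)\le2\lambda(i,m)+2\lambda(i+1,m).\tag{11}$$
This is clear if (A) holds for $(i,m)$. Otherwise let $k$ be the first index for which (A) fails, so that $i+2\le k\le m$. By (A) for $(i,k-1)$ and (B) for $(i,k)$,
$$a(x_i)-a(x_{k-1})\le2\lambda(i,k).$$
Adding (11) for the index $k-1$ gives $a(x_i)-b(x_m)\le2\lambda(i,m)+2\lambda(k-1,m)$. This implies (11) for $i$.

For $x\in V_\eta$ define
$$\hat u(x)=\min\big\{b(y)+4C_2\delta^{-1}\ell(\gamma)\big\},$$
where the minimum is over all $y$ and all paths $\gamma$ in $\mathcal E_\eta\setminus K$ from $x$ to $y$, including the trivial path. By (11) and the definition,
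$$a\le\hat u\le b,\qquad|\hat u(x)-\hat u(y)|\le4C_2\delta^{-1}\ell_e\quad\text{for }e=xy\notin K.\tag{12}$$

**Step 3: interpolation and passage to the limit.** Consider the lattice cubes contained in $X$. On a cube with no edge in $K$, let $u_\eta$ be the multilinear interpolant of $\hat u$. On any other cube, let $u_\eta$ be the value of $\hat u$ at one of its vertices.

Then $u_\eta$ is an $SBV$ function on the interior of the union of these cubes. It jumps only on the boundaries of the cubes of the second kind, and there are at most $2^{n-1}\#K$ of those. By (12), $|\nabla u_\eta|\le C\delta^{-1}\max_Q\rho$ on each cube $Q$. Thus (2), (8) and (10) give
$$\limsup_{\eta\to0}E(u_\eta)\le C\delta^{-2}\int_X\rho^2+C\alpha\Big(\delta^{-1}\int j+\varepsilon\Big)\le C\delta^{-2}G+o(1)\quad\text{as }\varepsilon\to0.$$

If $t\le u_\eta(x)$, then $t\le b(z)$ for some vertex $z$ of the cube containing $x$, so $f(z,t)\ge\frac12-\delta$. If $t>u_\eta(x)$, then likewise $f(z,t)\le\frac12+\delta$ for some vertex $z$. By uniform continuity of $f$,
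$$|f-1_{u_\eta}|\le\tfrac12+\delta+o(1)\quad\text{uniformly as }\eta\to0 .$$

Now take a diagonal sequence in which first $\eta\to0$, then $\varepsilon\to0$, and finally $U\uparrow O$ in case (i), or $s\to0$ in case (ii). The domains of the interpolants exhaust $O$, and the functions $f$ converge to $v$ in $L^1_{\rm loc}$.

The interpolants are bounded by $M+1$. By Ambrosio's compactness and lower semicontinuity theorems [2, Theorems 4.7 and 4.8], a subsequence converges a.e. to some $u\in SBV_{\rm loc}(O)$ with $E(u;O)\le C\delta^{-2}G$. Since $u$ is bounded and has finite energy, $u\in SBV(O)$. The inequality $|v-1_u|\le\frac12+\delta$ follows by a.e. convergence. ∎

## 5. Proofs of Theorem 1 and Theorem 2(i)

The lower bounds on $\mathrm{Min}$ are the calibration theorem. We prove the upper bounds. Assume at first that $|u_0|,|g|\le M$. For the absolute problem take $u_0=0$.

### Duality

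Let $\mathcal V$ be the set of relaxed functions on $\Omega$ with this $M$. It is convex and weakly compact in $L^2(\Omega\times(-M,M))$. Define
$$\mathrm{Fid}(v)=2\beta\int_{\Omega\times\mathbb R}(t-g)(v-1_g)=2\beta\int_{\Omega\times\mathbb R}|t-g|\,|v-1_g| .$$
This is a continuous affine functional on $\mathcal V$, and $\mathrm{Fid}(1_u)=\beta\int_\Omega(u-g)^2$. If $|v-1_u|\le\frac34$, then $|1_u-1_g|\le4|v-1_g|$. In that case
$$\beta\int_\Omega(u-g)^2\le4\,\mathrm{Fid}(v).\tag{13}$$

Let $\psi$ range over $\mathcal A\cap C_c^\infty(\mathbb R^{n+1})$ in the Dirichlet problem, and over $\mathcal A\cap C_c^\infty(\Omega\times\mathbb R)$ in the absolute problem. Put
$$\mathcal L(\psi,v)=\Phi(\psi,u_0)-\int_{\Omega\times\mathbb R}(v-1_{u_0})\operatorname{div}\psi+\mathrm{Fid}(v).$$
This is affine in each variable and weakly continuous in $v$, and $\mathcal V$ is compact. By the minimax theorem [10],
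$$c:=\min_v\sup_\psi\mathcal L=\sup_\psi\min_v\mathcal L .$$

**Lemma 8.** *In the Dirichlet problem $c\le\mathrm{Cal}(u_0)$. In the absolute problem $c\le\mathrm{Cal}_{\rm abs}$.*

*Proof.* Given $\psi$, let
$$P(x,t)=\int_0^t\operatorname{div}\psi(x,s)\,ds,\qquad p(x)=\max_{|t|\le M}\big[P(x,t)-\beta(t-g(x))^2\big].$$
Let $z(x)$ be the smallest maximizer, which is a Borel function of $x$. Define
$$\phi=(\psi^x,\ \psi^t-P+p)\quad\text{for }|t|\le M,\qquad\phi(x,t)=(0,\phi^t(x,\pm M))\quad\text{for }\pm t>M.$$

This field is bounded and divergence-free, and it satisfies (b). It satisfies (a) for $|t|\le M$ by the definition of $p$, and then for all $t$ because $|g|\le M$.

The field $(\phi^x,0)$ is continuous off the hyperplanes $t=\pm M$ and tangent to them, and $\phi^t$ is continuous in $t$. So $\phi$ is approximately regular by [1, Remarks 2.2 and 2.3]. Thus $\phi$ is admissible. In the absolute problem, $\phi^x$ also vanishes near $\partial\Omega\times\mathbb R$.

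By (1),
$$\Phi(\phi,u_0)=\Phi(\psi,u_0)+\int_\Omega\big[P(x,u_0)-p\big]dx=\mathcal L(\psi,1_z)\ge\min_v\mathcal L(\psi,v).$$
Take the supremum over $\psi$. ∎

From now on, $v\in\mathcal V$ satisfies $\sup_\psi\mathcal L(\psi,v)=c$.

### Proof of Theorem 2(i)

In the absolute problem, integration by parts gives $\mathcal L(\psi,v)=-\int v\operatorname{div}\psi+\mathrm{Fid}(v)$. Hence $c=G(v;\Omega)+\mathrm{Fid}(v)$. Theorem 3(ii) with $\delta=\frac14$, together with (13), gives a function $u$ with $F(u)\le C(\Omega)c$. Lemma 8 completes the proof. ∎

### Proof of Theorem 1

**Rounding.** Use the collar of $\Omega$, and let $\tilde u=u_0\circ\pi$. This is an $SBV$ function of finite energy on $\Omega^{s_0}$, and its two traces on $\partial\Omega$ agree. Hence
$$e(s):=E(\tilde u;\Omega^s\setminus\Omega)\to0\quad\text{as }s\downarrow0 .$$
Extend $v$ by $1_{\tilde u}$ outside $\Omega\times\mathbb R$. For $\psi\in\mathcal A\cap C_c^\infty(\Omega^s\times\mathbb R)$,
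$$-\int v\operatorname{div}\psi=\mathcal L(\psi,v)-\mathrm{Fid}(v)+\int_{(\Omega^s\setminus\Omega)\times\mathbb R}\psi\cdot D1_{\tilde u}.$$
By (1) and the definition of $\mathcal A$, the last integral is at most $e(s)$. Therefore $G(v;\Omega^s)+\mathrm{Fid}(v)\le c+e(s)$.

Apply Theorem 3(i) with $O=\Omega^s$, $Z=\overline\Omega$ and $\delta=\frac14$. Since $|v-1_u|<1$, the resulting function $u$ equals $\tilde u$ a.e. outside $\Omega$. Together with (13) we get
$$E(u;\overline\Omega)+\beta\int_\Omega(u-g)^2\le C(n)\,(c+e(s)).\tag{14}$$

**Restoring the trace.** The function $u$ may jump on $\partial\Omega$, so we move this jump inside. For small $r>0$, put $u_r=u\circ\Theta_r$ on $\Omega^{-r}$. On the remaining layer put
$$u_r(\Theta_{-\tau}y)=u_0\big(\Theta_{-\min\{\tau,\,r-\tau\}}\,y\big),\qquad y\in\partial\Omega,\quad0<\tau<r .$$
Then $u_r\in SBV(\Omega)$ has the same trace as $u_0$. Its energy $E$ in the open layer is at most $C(\Omega)E(u_0;\Omega\setminus\Omega^{-r})$, which tends to $0$. Up to a null set, its jump set on $\partial\Omega^{-r}$ is $\Theta_{-r}(S_u\cap\partial\Omega)$.

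As $r\to0$, we have $\Theta_r\to\mathrm{id}$ in $C^1$ and $u_r\to u$ in $L^2(\Omega)$. So $\limsup F(u_r)$ is at most the left side of (14). Letting $s\to0$ and using Lemma 8, we obtain
$$\mathrm{Min}(u_0)\le C(n)\,c\le C(n)\,\mathrm{Cal}(u_0).$$

**Unbounded data.** Let $u_0^M$ be the truncation of $u_0$ at $\pm M$, where $M\ge\sup|g|$, and let $q_M=u_0-u_0^M$. Then $E(q_M;\Omega)+\beta\int q_M^2\to0$ as $M\to\infty$. Adding $q_M$ to competitors for $u_0^M$ shows that
$$\mathrm{Min}(u_0)\le2\,\mathrm{Min}(u_0^M)+o(1).$$
By (1), each field constructed in Lemma 8 for $u_0^M$ has the same flux for $u_0$ as for $u_0^M$. So the preceding argument gives $\mathrm{Min}(u_0^M)\le C(n)\,\mathrm{Cal}(u_0)$. Let $M\to\infty$. ∎

## 6. Proof of Theorem 2(ii)

We give the construction for $n=2$. For $n>2$, take the product with $(0,1)^{n-2}$ and include the extra coordinates among the slicing parameters below.

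### The data

The domain is a long winding channel crossed by a thin straight shortcut. For an integer $k\ge2$ put
$$N=k^5,\qquad a=k^{-3},\qquad\alpha=a/N,\qquad\beta=\alpha/N^2.$$
Let $J_i=(N-1,N)$ for odd $i$, and $J_i=(-N,1-N)$ for even $i$. Let $\Omega$ be the union of

- the *columns* $(2i,2i+1)\times(-N,N)$, for $0\le i\le N$;
- the *bridges* $[2i-1,2i]\times J_i$, for $1\le i\le N$;
- the *necks* $[2i-1,2i]\times(0,a)$, for $1\le i\le N$.

This is a connected polygonal Lipschitz domain.

On column $i$, let $g$ depend only on $x_2$. It equals $i/(N+1)$ for $x_2\in J_i$, equals $(i+1)/(N+1)$ for $x_2\in J_{i+1}$, and is affine in between. Extend $g$ to the bridges and necks by affine interpolation in $x_1$. Then $g$ is Lipschitz and is constant on each bridge. Moreover $|\nabla g|\le CN^{-2}$ on the columns and $|\nabla g|\le CN^{-1}$ on the necks.

### Every flux is small

Let $\phi$ be admissible with $\phi^x\cdot\nu_{\partial\Omega}=0$. Its flux is the same for all the functions $g+s$. Averaging (1) over $0<s<1/k$ gives
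$$\Phi(\phi,0)=\int_\Omega k\int_0^{1/k}\big[\phi^x(x,g+s)\cdot\nabla g-\phi^t(x,g+s)\big]\,ds\,dx .$$
By (a), the inner average is at most $|\nabla g|^2+\beta k^{-2}$. By (a) and (b), it is also at most $\alpha k|\nabla g|+\beta k^{-2}$.

Use the second bound on the necks, whose total area is $Na$, and the first bound elsewhere. Since $|\Omega|\le CN^2$,
$$\mathrm{Cal}_{\rm abs}\le C\big(N^{-2}+\alpha ka+\alpha k^{-2}\big)=3C\alpha k^{-2}.\tag{15}$$

### Every function has energy at least $\alpha/4800$

Suppose that $F(u)<\varepsilon\alpha/3$, where $\varepsilon=1/1600$. For $(p,q,r)\in(0,1)^3$ consider the following segments in $\Omega$:
$$V_i=\{2i+p\}\times(-N,N),\qquad B_i=[2i-2+p,\,2i+p]\times\{\pm(N-q)\},$$
$$L=[p,\,2N+p]\times\{ar\}.$$
The sign is chosen so that $B_i$ passes through bridge $i$.

We use the slicing theory of $BV$ functions [2, Section 3.11] and Fubini's theorem. For a.e. $(p,q,r)$, the restriction of $u$ to each segment is in $SBV$. Moreover, wherever two segments meet, both restrictions are continuous and have the same value.

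For a segment $I$, let $e(I)$ be $\int_I|u'|^2$ plus $\alpha$ times the number of jumps on $I$. The mean over $(p,q,r)$ of
$$\sum_i\Big[e(V_i)+\beta\int_{V_i}(u-g)^2\Big]+\sum_ie(B_i)+a\,e(L)\tag{16}$$
is at most $2F(u)$. Fix parameters as above for which (16) is at most $\varepsilon\alpha$.

Then $u$ has no jumps on any $V_i$ or $B_i$, and it has at most $\varepsilon/a$ jumps on $L$. Let $z_i=(2i+p,ar)$, and call $i$ *bad* if $u$ jumps on $[z_{i-1},z_i]$.

For bad $i$, join $z_{i-1}$ to $z_i$ along $V_{i-1}$, $B_i$ and $V_i$. These detours do not overlap, and each has length at most $3N$. For the other $i$, use $L$. The Cauchy–Schwarz inequality gives
$$\sum_{i\text{ bad}}|u(z_i)-u(z_{i-1})|\le\Big(3N\cdot\frac\varepsilon a\cdot\varepsilon\alpha\Big)^{1/2}=\sqrt3\,\varepsilon,$$
$$\sum_{i\text{ not bad}}|u(z_i)-u(z_{i-1})|\le\Big(2N\cdot\frac{\varepsilon\alpha}a\Big)^{1/2}=\sqrt{2\varepsilon}.$$
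The oscillation of $u$ on each $V_i$ is at most $(2N\varepsilon\alpha)^{1/2}\le\sqrt{2\varepsilon}$. Hence $|u-u(z_0)|\le5\sqrt\varepsilon=\frac18$ on all the $V_i$.

Now $g\le\frac14$ on at least $N/8$ columns, and $g\ge\frac34$ on at least $N/8$ columns. So $|u-g|\ge\frac18$ on at least $N/8$ of the segments $V_i$. The fidelity part of (16) is therefore at least
$$\beta\cdot\frac N8\cdot2N\cdot\frac1{64}=\frac\alpha{256}>\varepsilon\alpha,$$
a contradiction.

Thus $\mathrm{Min}_{\rm abs}\ge\alpha/4800$. Comparing with (15) and letting $k\to\infty$ proves Theorem 2(ii). ∎

The constants above have not been optimized. We do not determine the best value of $C_2$, nor whether $C_n$ can be chosen independently of $n$.
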